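\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbN{\mathbb N}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\fm{\mathfrak m}
\newcommand\db{\bar\partial}
\newcommand\Hc{\operatorname{H}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sHom{\mathcal{H}om}
\newcommand\supp{\operatorname{supp}}
\newcommand\GL{\operatorname{GL}}

\begin{document}
\title[Holomorphic Azumaya bundles]
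{Azumaya bundles with arbitrary Dixmier-Douady class: the holomorphic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every class in $\Hc^2(X;\cO^*)$, on any complex manifold $X$, is shown to be the class of a holomorphic bundle of algebras of compact operators, which can be chosen to contain a dense holomorphic bundle of smoothing operators. No torsion, decomposability or K\"ahler hypothesis is made. For compact $X$ the construction gives every coherent sheaf, twisted or not, a finite global resolution by holomorphic Hilbert bundles. It also shows that every compact complex manifold carries a positive Hilbert bundle and embeds in the Grassmannian of a Hilbert space.
\end{abstract}

\maketitle

\section*{Introduction}

The twisted K-theory of a space $X$ is the K-theory of an Azumaya bundle, meaning a bundle of algebras modelled on the compact operators $\cK$ on a separable Hilbert space $\cH$. The subject rests on the theorem of Dixmier and Douady \cite{DD} that each element of $\Hc^3(X;\bbZ)$ is the invariant of such a bundle. That theorem comes from the contractibility of the unitary group, and the transition maps it provides are merely continuous.

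Geometric applications need better bundles, and these have been built from special properties of the class. For a torsion class Serre's theorem \cite{Gr} gives a bundle of matrix algebras, on which Mathai, Melrose and Singer based their index theorem for projective families \cite{mms1}. In \cite{mms2} they treated a cup product of classes of degrees one and two, by constructing a bundle of smoothing operators.

Projective families arising from moduli problems are usually holomorphic. On a complex manifold a \emph{holomorphic} Azumaya bundle is one with holomorphic transition maps into $\GL(\cH)/\bbC^*$, and its invariant is a class
\begin{equation}
\alpha\in\Hc^2(X;\cO^*).
\label{class}\end{equation}
Bundles of finite rank can only give torsion classes. They give all of these on projective varieties \cite{dJ}, tori \cite{EN}, K3 and many other surfaces \cite{HS,Sch}, and finite-dimensional Stein spaces \cite{BH}. However, the group in \eqref{class} contains $\Hc^2(X;\cO)$ modulo the image of $\Hc^2(X;\bbZ)$, so even topologically trivial classes are in general of infinite order. On a Stein manifold the Oka principle of Bungart \cite{Bu2} reduces the problem in infinite rank to topology. No such reduction is available on a compact manifold. The difficulty of passing from continuous to holomorphic coefficients was noted by Taylor \cite[p.~200]{Ta2}; see also \cite[\S1.5]{BH}.

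In this paper the theorem of Dixmier and Douady is proved for all complex manifolds. Theorem~\ref{main} states that the invariant gives an isomorphism
\begin{equation}
\{\text{holomorphic Azumaya bundles}\}/\text{Morita equivalence}
\overset{\simeq}\longrightarrow\Hc^2(X;\cO^*),
\label{iso}\end{equation}
and that every class is represented by the completion of a holomorphic bundle of smoothing operators.

On a compact manifold the bundles constructed here can take the place of an ample line bundle. This has two consequences, which appear to be new even without twisting. First, Voisin \cite{Vo} showed that a coherent sheaf on a compact K\"ahler manifold need not have a resolution by vector bundles. By Theorem~\ref{resolution}, every coherent sheaf $\cF$ on a compact complex manifold of dimension $n$, with any twisting, has a resolution
\begin{equation}
0\longrightarrow E_n\longrightarrow\cdots\longrightarrow E_0\longrightarrow\cF\longrightarrow0
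\label{res}\end{equation}
by a Fredholm complex of holomorphic Hilbert bundles. Secondly, Theorem~\ref{embedding} is a form of Kodaira's embedding theorem with no hypothesis. Every compact complex manifold embeds in the Grassmannian of $\cH$, in such a way that the tautological bundle is strictly negative on it.

To represent $\alpha$ one needs a non-zero $\alpha$-twisted holomorphic Hilbert bundle. The construction has three ingredients.
\begin{itemize}
\item For each coordinate polydisc, a holomorphic complex of Hilbert bundles in non-negative degrees which has a cocycle of degree zero on the polydisc and is contractible off its closure.
\item A way of attaching copies of this complex to a given one, so that local cocycles of positive degree become exact.
\item A bound on the attaching maps which does not depend on how many attachments have been made.
\end{itemize}
The first of these serves as a holomorphic cutoff function. Since it lives in one coordinate patch it is unaffected by the twisting. The third allows attachments to be continued until none is needed. The cohomology in degree zero of the resulting complex is the required bundle.

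The local complex is the Koszul complex of Taylor's spectral theory \cite{Ta1}, applied to shift operators; its relation to analytic sheaves is developed in \cite{EP}. The repeated attachment is a version, with norms, of Quillen's small object argument \cite{Qu}, compare \cite{ET}. Twisted matrices with compactly supported entries were used by Raeburn and Taylor \cite{RT}, and flat antiholomorphic superconnections by Block \cite{Bl}. Singular spaces are not treated here. Nor is it claimed that the smoothing algebra extends to a pseudodifferential one, as it does in \cite{mms2}.

Notation and two facts about the $\db$-complex are collected in \S\ref{prelim}. The local complex is described in \S\ref{local} and the attachments are made in \S\ref{saturated}. The Hilbert bundle is extracted in \S\ref{bundle} and \eqref{iso} is proved in \S\ref{azumaya}. Global morphisms from this bundle are constructed in \S\ref{morphisms} and applied in \S\ref{coherent} and \S\ref{kodaira}. Appendix~\ref{normalform} contains the proof of the normal form for a flat superconnection.

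\section{Twisted bundles and superconnections}\label{prelim}

Throughout, $X$ is a connected, second countable, complex manifold of dimension $n\ge1$. Continuity and holomorphy of operator-valued functions refer to the operator norm. Hilbert spaces may be non-separable until \S\ref{azumaya}.

Represent $\alpha$ by a \v Cech cocycle $c_{\mu\nu\kappa}$ on a cover by coordinate patches $\Omega_\mu$. A \emph{twisted Hilbert bundle} $E$ over an open set $U$ consists of holomorphic Hilbert bundles $E_\mu$ over $U\cap\Omega_\mu$ and isomorphisms $\gamma_{\mu\nu}:E_\nu\to E_\mu$ with
\begin{equation}
\gamma_{\mu\nu}\gamma_{\nu\kappa}=c_{\mu\nu\kappa}\gamma_{\mu\kappa}.
\label{cocycle}\end{equation}
Twisted sheaves are defined in the same way. The bundle $\Hom(E,E')$ between two twisted bundles is untwisted. In particular the compact operators on a global twisted bundle with fibre $\ell^2$ form a holomorphic Azumaya bundle $\cK(E)$ of class $\alpha$. Every holomorphic Azumaya bundle arises so, by lifting its transition maps.

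Over $\Omega_\kappa$ there is a twisted line bundle $L_\kappa$, with trivial pieces and $\gamma_{\mu\nu}=c_{\mu\nu\kappa}$, and $\Hom(L_\kappa,E)=E_\kappa$. A section of $E_\kappa$ is called a section of $E$ \emph{in the frame} $\kappa$.

For a Banach space $W$, let $\cC(U;W)$ be the space of continuous $W$-valued $(0,*)$-forms $u$ for which the distribution $\db u$ is continuous. Mollification shows that the Leibniz rule holds for these forms. On a closed coordinate ball $\bar B$ both $u$ and $\db u$ are to be continuous up to the boundary, and the norm is $\sup|u|+\sup|\db u|$.

When $W$ is graded it has finitely many non-zero pieces, `degree' means total degree, and the usual sign rule is in force. Brackets are graded commutators. The part of $u$ of form degree zero is its \emph{function part} $u_0$. An operator-valued form, acting by multiplication, is called a \emph{matrix}.

Henkin's integral operator $T$ on a ball lowers form degree by one and satisfies
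\begin{equation}
u=\db Tu+T\db u,\qquad\|Tu\|_{1/2}\le C\sup|u|
\label{henkin}\end{equation}
for $u\in\cC(\bar B;\bbC)$ of positive form degree, where $\|\cdot\|_{1/2}$ is the H\"older norm; see \cite[\S\S1.12, 2.1, 2.2]{HL}. Pairing with linear functionals shows that \eqref{henkin} holds for Banach-valued forms, with a constant independent of the space. Set $T=0$ on functions. Then $T$ is bounded on $\cC(\bar B;W)$, and the sheaves $\cC$ resolve the sheaf of holomorphic functions.

\begin{lemma}\label{zigzag}
Let $b$ be a holomorphic family of differentials on a graded Banach space $W$, continuous on $\bar B$, and let $D=\db+b$. There is a bounded operator $S$ of degree $-1$ on $\cC(\bar B;W)$ such that $1-[D,S]$ takes values in holomorphic functions. Its norm is bounded in terms of $B$ and $\sup|b|$.
\end{lemma}

\begin{proof}
The operator $Q=1-[D,T]$ commutes with $D$. In positive form degree it equals $-[b,T]$, so lowers the form degree. On functions it equals $1-T\db$, which has holomorphic values. Take $S=T(1+Q+\dots+Q^n)$, for which $1-[D,S]=Q^{n+1}$.
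\end{proof}

Thus every cocycle is cohomologous to a holomorphic function. If $W$ lies in non-positive degrees then $[D,S]=1$ in positive degrees.

The next result is a uniform version of the local normal form in \cite{Bl}. It is proved in Appendix~\ref{normalform}.

\begin{lemma}\label{gauge}
For each ball $B$ there are constants $\eta,C>0$ with the following property. Let $W$ be a graded Hilbert space and let $A\in\cC(\bar B;\Hom(W,W))$ have degree one, with $\db A+A^2=0$ and $\sup|A|\le\eta$. Then there are an invertible $g\in\cC(\bar B;\Hom(W,W))$ of degree zero and a holomorphic differential $b$, continuous on $\bar B$, such that
\begin{equation}
(\db+A)g=g(\db+b),\qquad\|g\|_{1/2}\le C.
\end{equation}
They are natural under restriction: if $A$ preserves a closed graded subspace then so do $g$ and $b$, and their restrictions are the pair assigned to the restriction of $A$.
\end{lemma}

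\section{Localization to a polydisc}\label{local}

Let $\Delta=\{z\in\bbC^n;\ |z_l|<r\ \forall\,l\}$ have closure in a ball $B$, and let $t>0$. Write $s_l$ for the backward shifts on $\ell^2(\bbN^n)$, with $0\in\bbN$, and $\delta_m$ for the standard basis. Set
\begin{equation}
K=\Lambda^*\bbC^n\otimes\ell^2(\bbN^n),\qquad
d(z)=t\sum_{l}e_l\wedge(z_l-rs_l),\qquad D=\db+d.
\label{koszul}\end{equation}
This is a complex in degrees $0,\dots,n$ over $\bbC^n$.

\begin{lemma}\label{cell}
There is a smooth matrix $h$ of degree $-1$ on $\bbC^n\setminus\bar\Delta$ with $[D,h]=1$. Let $\chi$ be smooth, zero near $\bar\Delta$ and one outside a compact subset of $B$, and put $\Pi=1-[D,\chi h]$. Then there are a smooth matrix $\pi:K\to\bbC$ of degree zero and a holomorphic map $\sigma:\Delta\to K^0$ such that
\begin{equation}
\supp\pi\subset\supp\Pi\Subset B,\qquad\pi D=\db\pi,\qquad D\sigma=0,\qquad\pi\sigma=1.
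\label{pisigma}\end{equation}
\end{lemma}

\begin{proof}
Where $|z_l|>r$, contraction with $e_l$ composed with $t^{-1}(z_l-rs_l)^{-1}$ is a holomorphic map $h_l$ with $[D,h_l]=1$. For a partition of unity $\varphi_l$ subordinate to these sets, $h'=\sum\varphi_lh_l$ satisfies $[D,h']=1+\sum\db\varphi_l\,h_l$. This is unipotent and commutes with $D$, so $h=h'[D,h']^{-1}$ is a contraction.

The matrix $\Pi$ commutes with $D$, is the identity near $\bar\Delta$ and vanishes outside a compact subset of $B$. Taking the coefficient of $\delta_0\in K^0$ is a chain map to the scalar $\db$-complex, and $\pi$ is its composite with $\Pi$. Finally $\sigma(z)=\sum_m(z/r)^m\delta_m$ satisfies $rs_l\sigma=z_l\sigma$.
\end{proof}

\section{The saturated complex}\label{saturated}

Choose a locally finite family of closed balls $\bar B_i$, each in the coordinates of one of the patches, now written $\Omega_i$, and concentric polydiscs $\Delta_i\Subset B_i$. Write $i\sim j$ if $\bar B_i$ meets $\bar B_j$. We require that
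\begin{equation}
N_i=\bigcup_{j\sim i}\bar B_j\subset\Omega_i,
\label{star}\end{equation}
and that for each $x\in X$ there be indices $i_0,\dots,i_{n+1}$ with
\begin{equation}
\bar B_{i_{m+1}}\subset\Delta_{i_m}\quad(0\le m\le n),\qquad x\in\Delta_{i_{n+1}}.
\label{chain}\end{equation}
To arrange this, place such a nested chain around each point, inside a member of a star refinement of the cover. Then use a compact exhaustion to select a locally finite family of chains whose innermost polydiscs cover $X$. The balls can be taken as small as desired.

Lemma~\ref{cell}, with a parameter $t_i$ fixed below, gives $d_i$, $D_i$, $h_i$, $\chi_i$, $\Pi_i$, $\pi_i$ and $\sigma_i$. Suppose $Y_i$ are Hilbert spaces graded in degrees $0,\dots,n+1$. With $\ell^2$ placed in degree zero, set
\begin{equation}
V_i=\ell^2\oplus Y_i,\qquad P_i=L_i\otimes K\otimes V_i\quad\text{over }\Omega_i.
\end{equation}
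A section of $P$, in a given frame, is a family $w=(w_i)$ of forms of class $\cC$ with values in the $P_i$, where $w_i$ vanishes off $N_i$. We consider operators
\begin{equation}
(\bbD w)_i=D_iw_i+\sum_ja_{ij}w_j,
\end{equation}
where the $a_{ij}:P_j\to P_i$ are matrices of degree one satisfying
\begin{equation}
\supp a_{ij}\subset N_i\cap\supp\Pi_j,\qquad\|a_{ij}\|_{1/2}\le t_j,\qquad\bbD^2=0.
\label{system}\end{equation}
The norm is taken in the frame and coordinates of $\Omega_j$. The last condition means that $\db a+da+ad+a^2=0$ in the sense of distributions, so it implies that $a$ is of class $\cC$. Such data will be called a \emph{system}.

Over $\bar B_j$ the entries $a_{li}$ with $i\not\sim j$ vanish. The components with $i\not\sim j$ therefore form a subcomplex there, which is contracted by the $h_i$. In the frame $j$ the quotient is a flat superconnection
\begin{equation}
\db+A_j\quad\text{on}\quad W_j=\bigoplus_{i\sim j}K\otimes V_i.
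\end{equation}
The projection to the quotient has a right inverse $\rho_j$, which supplies the components
\begin{equation}
(\rho_jw)_i=-h_i\sum_{l\sim j}a_{il}w_l,\qquad i\not\sim j.
\label{lift}\end{equation}
These vanish off $N_i$, as required. It follows from $\bbD^2=0$ and $[D_i,h_i]=1$ that $\rho_j$ is a chain map. Since the kernel is contractible, $\rho_j$ is a homotopy inverse of the projection over any open subset of $B_j$.

Now $\sup|A_j|\le C_j\max_{i\sim j}t_i$, with $C_j$ independent of the system and of the $t_i$. By local finiteness we can fix the $t_i$ so that Lemma~\ref{gauge} applies to every $A_j$, for every system. Let $g_j$ and $b_j$ be the resulting pairs and define the Hilbert spaces
\begin{equation}
Z_j=\bigoplus_{q=1}^{n+2}Z_j^q,\qquad
Z^q_j=\{v\in L^2(B_j;W_j^q);\ \db v=0,\ b_jv=0\}.
\end{equation}
Each $v\in Z_j^q$ gives a $\bbD$-cocycle of degree $q$ over $B_j$, namely
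\begin{equation}
u_jv=\rho_jg_jv.
\end{equation}
We regard $u_j$ as a matrix from $L_j\otimes Z_j$ to $P$.

Fix balls with $\supp\Pi_j\subset B_j'\Subset B_j$. On $\bar B_j'$ the evaluation map of square-integrable holomorphic functions is bounded and Lipschitz in operator norm, uniformly in the target Hilbert space. Together with Lemma~\ref{gauge}, \eqref{system} and \eqref{lift} this gives the basic estimate
\begin{equation}
\|u_j\|_{1/2}+\sup|\db u_j|\le M_j\quad\text{on }\bar B_j',
\label{uniform}\end{equation}
where \emph{$M_j$ is independent of the system}. The second term is controlled by the first because $\bbD u_j=0$.

Consequently, for small enough $\epsilon_j>0$ the formula
\begin{equation}
a(k\otimes v)=(-1)^{\deg k}\epsilon_j\,\pi_j(k)\wedge u_jv
\label{attach}\end{equation}
defines matrices obeying the first two conditions of \eqref{system}, whichever system is used on the right. Here $k$ is a $K$-valued form and $v\in Z_j$. Fix such $\epsilon_j$.

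\begin{definition}
An \emph{admissible} system is a system with isometric inclusions $Y_j^{q-1}\subset Z_j^q$ such that, on $P_j$, the matrix $a$ vanishes on $K\otimes\ell^2$ and is given by \eqref{attach} on $K\otimes Y_j$. It is \emph{saturated} if all these inclusions are onto.
\end{definition}

\begin{proposition}\label{exists}
A saturated system exists.
\end{proposition}

\begin{proof}
Say that a system extends another if its spaces $Y_i$ contain the given ones isometrically and its matrix restricts to the given matrix. By Lemma~\ref{gauge} the maps $g_j$, $b_j$ and $\rho_j$ then restrict too. So the spaces $Z_j$ are included isometrically and the $u_j$ are compatible. For admissible systems we also require compatibility of the inclusions $Y_j\subset Z_j$.

The system $Y_i=0$, $a=0$ is admissible. Given any admissible system, enlarge each $Y_j^{q-1}$ to $Z_j^q$ and extend $a$ by \eqref{attach}, using the old $u_j$. The support conditions and bounds hold by the choice of $\epsilon_j$. The new operator agrees with the old one on the cocycles $u_jv$, so by \eqref{pisigma}
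\[
\bbD^2(k\otimes v)=(-1)^{\deg k}\epsilon_j\big(\db(\pi_jk)-\pi_jD_jk\big)\wedge u_jv=0.
\]
This gives an admissible extension, which we call the successor.

A chain of admissible systems has a limit, obtained by completing the unions of the $Y_i$. Indeed the H\"older bounds in \eqref{system} are uniform, so $a$ extends to the completions as a norm-continuous matrix with the same bounds. The equations $\bbD^2=0$ and \eqref{attach} pass to the closure, as do the isometric inclusions.

Use successors and limits to define a system for each ordinal up to the first uncountable one. At that last stage any countable set of vectors belongs to an earlier stage. An element of $Z_j$ is a continuous function on $B_j$, so has separable range. It therefore lies in the space $Z_j$ of an earlier stage, and so in $Y_j$.
\end{proof}

From now on the system is saturated.

\begin{lemma}\label{kill}
A $\bbD$-cocycle of degree $q$, with $1\le q\le n+2$, which is defined near $\bar B_j$ is exact on $\Delta_j$.
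\end{lemma}

\begin{proof}
Project to $W_j$, apply $g_j^{-1}$ and use Lemma~\ref{zigzag}. This shows that the cocycle is cohomologous over $B_j$ to $u_jv$, with $v$ holomorphic and bounded. So $v\in Z_j^q=Y_j^{q-1}$. On $\Delta_j$ it follows from \eqref{pisigma} and \eqref{attach} that $\bbD(\sigma_j\otimes v)=\epsilon_ju_jv$.
\end{proof}

\section{The twisted Hilbert bundle}\label{bundle}

\begin{proposition}\label{hilbert}
The $\bbD$-cocycles of degree zero are the holomorphic sections of a twisted Hilbert bundle $E$ of infinite rank over $X$.
\end{proposition}

\begin{proof}
Fix $x$, take a chain \eqref{chain} and drop the index $i_0$ from $B$, $W$, $\rho$, $g$ and $b$. We first show that the complex $(W,b(x))$ is exact in degrees one and two.

Adjoin odd variables $\theta_1,\dots,\theta_n$ of degree $-1$ and set $\iota=\sum(z_l-x_l)\partial/\partial\theta_l$. On Hilbert-valued holomorphic functions over $B$ the only cohomology of $\iota$ is the value at $x$ of the term free of $\theta$. To see this identify $\theta_l$ with $dz_l$. Then $[\partial,\iota]$ is the Lie derivative along the Euler field at $x$. Radial integration inverts it on forms of positive degree and on functions vanishing at $x$.

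Let $\xi_0\in W^q$, with $q=1$ or $2$, satisfy $b(x)\xi_0=0$, and regard it as a constant function. We can solve successively $\iota\xi_{m+1}=-b\xi_m$, where $\xi_m$ is holomorphic, homogeneous of order $m$ in $\theta$, and has coefficients in $W^{q+m}$. Then
\[
\Xi=\rho g(\xi_0+\dots+\xi_n)
\]
is a cocycle for $\bbD+\iota$ over $B$.

The coefficients of highest order in $\theta$ of such a cocycle are $\bbD$-cocycles, of degree between $1$ and $n+2$. By Lemma~\ref{kill} they can be removed by subtracting a coboundary, at the cost of passing to the next polydisc of the chain. After $n+1$ steps $\Xi$ is seen to be exact on $\Delta_{i_{n+1}}$. Project to $W$, apply $g^{-1}$, and evaluate at $x$ the function part of the term free of $\theta$. This gives $\xi_0\in b(x)W^{q-1}$, as claimed.

It follows that $R=b(x)W^0$ is closed and that $b(x)$ is bounded below on $R^\perp\subset W^1$. Let $H\subset W^0$ be the null space of $b(x)$ and let $p$ be the orthogonal projection onto $R$. For $z$ near $x$ the map $pb(z):H^\perp\to R$ is invertible, so
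\[
\phi(z)=1-\big(pb(z)|_{H^\perp}\big)^{-1}pb(z):H\longrightarrow W^0
\]
parametrizes the null space of $pb(z)$ holomorphically. The range of $b(z)\phi(z)$ lies in $R^\perp$ and is annihilated by $b(z)$, which is still injective on $R^\perp$. Hence $b(z)\phi(z)=0$.

There are no negative degrees. The cocycles of degree zero near $x$ are therefore exactly the sections $\rho g\phi s$, with $s$ a holomorphic map into $H$. The matrix $\rho g\phi$ is continuous and has a continuous left inverse. So the transition map between two such parametrizations is norm continuous. It sends constants to holomorphic functions and hence is holomorphic. Under changes of frame \eqref{cocycle} is inherited from the $L_i$.

Finally the sections $\sigma_j\otimes\xi$, for $\xi\in\ell^2$, are cocycles over $\Delta_j$, so the rank is infinite.
\end{proof}

\section{Holomorphic Azumaya bundle}\label{azumaya}

It remains to pass to a separable subbundle. This can be done so as to produce the smoothing algebra at the same time.

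\begin{lemma}\label{smoothing}
A twisted Hilbert bundle of infinite rank has a holomorphic subbundle with fibre $\ell^2$ whose transition maps, and their transposes, act holomorphically on the space of rapidly decreasing sequences.
\end{lemma}

\begin{proof}
Trivialize the bundle on a countable cover. Cover the overlaps by countably many relatively compact polydiscs, labelled by $p\in\bbN$ and scaled to radius one. On each, the transition map is a series $\sum_Jz^JA_{p,J}$ with $\|A_{p,J}\|\le C_p$. List these coefficients and their adjoints as $A_1,A_2,\dots$, in order of increasing $p+|J|$. The positions of $A_{p,J}$ and its adjoint are then bounded by a polynomial in $p+|J|$.

Choose orthonormal vectors $\xi_1,\xi_2,\dots$ in the fibre and give the word $A_{m_1}\cdots A_{m_r}\xi_{m_0}$ the weight $\prod_{l=0}^r4m_l^2$. For real $N\ge1$ let $H_N$ be the span of the words of weight at most $N$. Since $\sum1/4m^2<1/2$, the reciprocals of all the weights sum to less than one. Thus
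\[
\lfloor\sqrt N/2\rfloor\le\dim H_N\le N.
\]
The closure of $\bigcup H_N$ is invariant under the transition maps and defines the subbundle.

Take an orthonormal basis adapted to the $H_N$. By the bounds on dimension, the norms
\[
|v|_k=\sup_{N\ge1}N^k\operatorname{dist}(v,H_N)
\]
define the space of rapidly decreasing sequences. From $A_mH_N\subset H_{4m^2N}$ and $H_1=0$ it follows that $|A_mv|_k\le(4m^2)^k\|A_m\|\,|v|_k$. The Taylor series and their adjoints therefore converge locally uniformly in the operator norm of each $|\cdot|_k$.
\end{proof}

Two holomorphic Azumaya bundles are Morita equivalent if they become isomorphic on tensoring with bundles $\cK(G)$, where $G$ is an untwisted holomorphic Hilbert bundle with fibre $\ell^2$. The main result can now be assembled.

\begin{theorem}\label{main}
On any complex manifold $X$, every $\alpha\in\Hc^2(X;\cO^*)$ is the class of a holomorphic Azumaya bundle $\cA$, unique up to Morita equivalence. It can be chosen to contain a dense holomorphic bundle of Fr\'echet algebras $\cS$ with fibre $\Psi^{-\infty}(\bbS)$, the smoothing operators on the circle.
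\end{theorem}

\begin{proof}
Apply Lemma~\ref{smoothing} to the bundle of Proposition~\ref{hilbert}, call the result $E$ and set $\cA=\cK(E)$. Conjugation by the transition maps acts holomorphically on the rapidly decreasing matrices. These form the algebra $\Psi^{-\infty}(\bbS)$, by Fourier expansion, and define $\cS$.

If $\cK(E')$ has the same class then, after refining the cover and rescaling the transition maps, $E'$ is twisted by the same cocycle. The bundles $E'\otimes E^*$ and $E\otimes E^*$ are untwisted and
\[
\cK(E)\otimes\cK(E'\otimes E^*)\simeq\cK(E')\otimes\cK(E\otimes E^*).\qedhere
\]
\end{proof}

The exponential sequence gives the analogue in degree three of the Lefschetz theorem on $(1,1)$ classes.

\begin{corollary}
A class in $\Hc^3(X;\bbZ)$ is the Dixmier-Douady invariant of a holomorphic Azumaya bundle if and only if its image in $\Hc^3(X;\cO)$ is zero.
\end{corollary}

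A smooth manifold is a deformation retract of a Stein complexification, on which this condition is empty. Restricting $\cS$ shows that every Dixmier-Douady class on a smooth manifold is carried by a bundle of smoothing operators.

\section{Global morphisms}\label{morphisms}

From now on $X$ is compact. If $G$ is a twisted Hilbert bundle and $\cF$ is a twisted coherent sheaf, set $\sHom(G,\cF)=\cO(G^*)\otimes_{\cO}\cF$. Sections of this sheaf are called morphisms. We also allow $\cF$ to be obtained by repeatedly taking the kernel of a morphism from a twisted Hilbert bundle, and then define $\sHom(G,\cF)$ to be the corresponding kernel. This follows the treatment of analytic sheaves by Lempert and Patyi \cite{LP}.

A \emph{local resolution} of $\cF$ is a finite holomorphic complex $F$ of trivial separable Hilbert bundles, in some frame and in non-positive degrees, with a morphism $F^0\to\cF$ such that $\sHom(G,F)$ resolves $\sHom(G,\cF)$ for all $G$. A finite free resolution of a coherent sheaf is an example. Indeed its sections over a polydisc form an exact sequence of nuclear Fr\'echet spaces, which stays exact under completed tensor product with $G^*$.

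The sheaf of holomorphic functions with values in a Banach space has no higher cohomology on a Stein manifold \cite{Bu1}. So over a Stein open set a morphism to $\cF$, from a finite complex of trivial Hilbert bundles in non-positive degrees, lifts to $F$, uniquely up to homotopy. In particular a map between two resolutions, compatible with the augmentations, is a homotopy equivalence.

Suppose $\cF$ has local resolutions near every point. Choose a finite cover by open sets $U_\beta$, with resolutions $F_\beta$ on Stein neighbourhoods of their closures. For non-empty sets $\tau$ of indices put $U_\tau=\bigcap_{\beta\in\tau}U_\beta$. On the corresponding intersections of Stein neighbourhoods there are resolutions
\[
F_\tau=\bigoplus_{\emptyset\ne\tau'\subset\tau}G_{\tau'}
\]
in which each $F_{\tau'}$ is a subcomplex, compatibly with the augmentations. They are constructed by induction on $\tau$. The sum over proper subsets is already a complex mapping to $\cF$. Lift this map to some $F_\beta$, $\beta\in\tau$, and let $F_\tau$ be the mapping cylinder.

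For $O\subset X$ consider the \v Cech-Dolbeault complex
\begin{equation}
\cM(G;O)=\bigoplus_\tau\cC\big(O\cap U_\tau;\Hom(G,F_\tau)\big),
\end{equation}
where the forms and their $\db$-derivatives are bounded, $\tau$ contributes $|\tau|-1$ to the degree and the total differential is $D_{\cM}$. Let $p_\beta$ be the projection to the summand $\tau=\{\beta\}$, which is a chain map.

\begin{lemma}\label{target}
If $O\subset U_\beta$ then $p_\beta$ has a right inverse which is a chain map. If $O$ is also a closed ball, there is an operator $S$ of degree $-1$ on $\cM(G;O)$ with $[D_{\cM},S]=1$ in positive degrees. For trivial $G$ both are bounded independently of its fibre.
\end{lemma}

\begin{proof}
The summands in the kernel of $p_\beta$ occur in pairs $\tau$, $\tau\cup\{\beta\}$, with $\beta\notin\tau$. Filter by $|\tau|$. The graded pieces are the Dolbeault complexes of the cones of the homotopy equivalences $F_\tau\to F_{\tau\cup\{\beta\}}$, so have bounded holomorphic contractions. The sum $\kappa'$ of these makes $[D_{\cM},\kappa']$ unipotent, so $\kappa=\kappa'[D_{\cM},\kappa']^{-1}$ contracts the kernel.

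If $e$ is the inclusion of the summand $\{\beta\}$ then $e'=e-\kappa[D_{\cM},e]$ is the required right inverse. Take $S=\kappa(1-e'p_\beta)+e'S_\beta p_\beta$, with $S_\beta$ given by Lemma~\ref{zigzag}.
\end{proof}

\begin{proposition}\label{generate}
With $\cF$ as above, there is a twisted Hilbert bundle $E$, with fibre $\ell^2$, having the following property. Each $x\in X$ lies in some $U_\beta$ for which every bounded linear map $E_x\to(F^0_\beta)_x$ is the value at $x$ of a local holomorphic lift of a global morphism $E\to\cF$.
\end{proposition}

\begin{proof}
In \S\ref{saturated} take the balls so small that, for each $x$, all the $N_i$ containing $x$ lie in one $U_\beta$. Take all the $\epsilon_j$ equal to a small $\epsilon$. Constants $M$ below are independent of $\epsilon$, of $x$ and of the saturated system. Note that $\sup|a|\le M\epsilon$.

Consider the Banach space of maps $f=(f_j)$ from $P$ to $\cM$, where $f_j\in\cM(P_j;X)$ is supported in $\supp\Pi_j$. Let $S_j$ be the operator of Lemma~\ref{target} on $\bar B_j'$. Define $\Theta f$ to vanish on $K\otimes\ell^2$ and by
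\[
(\Theta f)(k\otimes v)=\pi_j(k)\wedge S_j(fu_j)v,\qquad v\in Z_j.
\]
By \eqref{uniform}, $\|\Theta\|\le M$.

Suppose that $f'$ has degree zero and is a chain map for the uncoupled differentials $D_j$. Set $f=(1-\epsilon\Theta)^{-1}f'$, so that
\begin{equation}
f=f'+\epsilon\Theta f,\qquad\|f-f'\|\le M\epsilon\|f'\|.
\label{close}\end{equation}
Let $R=D_{\cM}f-f\bbD$. The forms $fu_jv$ have positive degree and $D_{\cM}fu_j=Ru_j$. Hence $D_{\cM}S_j(fu_j)=fu_j-S_j(Ru_j)$. Inserting this in \eqref{close}, and using \eqref{pisigma} and \eqref{attach}, we find that $R$ vanishes on $K\otimes\ell^2$ and that
\[
R(k\otimes v)=-(-1)^{\deg k}\epsilon\,\pi_j(k)\wedge S_j(Ru_j)v.
\]
So $\|R\|\le M\epsilon\|R\|$ and, for small $\epsilon$, $f$ is a chain map for $\bbD$.

The restriction of $p_\beta f$ to $E$ is now a Dolbeault cocycle of degree zero in $\Hom(E,F_\beta)$. It determines a morphism $E\to\cF$ over $U_\beta$. The components of $f$ with $|\tau|=2$ show that these morphisms agree on overlaps. Near $x$ the cocycle is cohomologous to a holomorphic lift $E\to F_\beta^0$. This differs from the function part by a term which factors through $F_\beta^{-1}$. After adding the boundary of a constant, the lift has the same value at $x$ as $(p_\beta f)_0$.

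Now let $\lambda:E_x\to(F_\beta^0)_x$ be given. By orthogonal projection extend it to $\bigoplus(P_i^0)_x$, where the sum is over the $i$ with $x\in N_i$, and call the components $\lambda_i$. Extend each $\lambda_i$ to be constant over $N_i$ and then, by Lemma~\ref{target}, to a cocycle $\Lambda_i\in\cM(P_i^0;N_i)$. Declared to vanish in positive degrees, $\Lambda_i$ is a chain map on $P_i$. Set $f_i'=\Lambda_i\Pi_i$, and $f'_i=0$ for the other indices.

For $w\in E_x$ we have $d_iw_i=-\sum(a_{ij})_0w_j$, so
\[
|\Pi_iw_i-w_i|=|\chi_ih_id_iw_i|\le M\epsilon|w|.
\]
With \eqref{close} this gives $|(p_\beta f)_0(x)w-\lambda w|\le M\epsilon\|\lambda\|\,|w|$. The linear map $\lambda\mapsto(p_\beta f)_0(x)|_{E_x}$ is therefore invertible when $M\epsilon<1$.

The property just proved passes to subbundles, so Lemma~\ref{smoothing} makes the fibre $\ell^2$.
\end{proof}

\section{Resolution of coherent sheaves}\label{coherent}

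\begin{theorem}\label{resolution}
On a compact complex manifold of dimension $n$, every coherent sheaf $\cF$, twisted by any $\alpha\in\Hc^2(X;\cO^*)$, has a global resolution \eqref{res} by $\alpha$-twisted holomorphic Hilbert bundles with separable fibres. The resolution is locally homotopy equivalent to one of finite rank, so is a Fredholm complex at each point.
\end{theorem}

\begin{proof}
By the syzygy theorem $\cF$ has local resolutions of length at most $n$. We argue by induction, for all the sheaves allowed in \S\ref{morphisms}, on a bound $m$ for this length. If $m=0$ the sheaf is a Hilbert bundle.

For $m\ge1$ apply Proposition~\ref{generate} to a surjection $E_x\to(F^0_\beta)_x$. Surjectivity is an open condition. So by compactness there is a morphism $E_0\to\cF$, from a finite sum of copies of $E$, which near each point has a surjective lift $E_0\to F^0$. The kernel $G$ of $E_0\oplus F^{-1}\to F^0$ is then a holomorphic Hilbert bundle. The exact sequence of the mapping cone shows that
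\[
0\longrightarrow F^{-m}\longrightarrow\cdots\longrightarrow F^{-2}\longrightarrow G
\]
is a local resolution, of length $m-1$, of the kernel of $E_0\to\cF$. This completes the induction. The last statement is the local uniqueness of resolutions up to homotopy.
\end{proof}

This applies to the index of a holomorphic projective family. Let $\psi:Y\to X$ be a proper holomorphic map and take a coherent sheaf on $Y$ twisted by $\psi^*\alpha$. Its direct images are $\alpha$-twisted and, by Grauert's theorem, coherent. Each is therefore given by a single global holomorphic Fredholm complex, whatever the Dixmier-Douady class.

\section{The embedding theorem}\label{kodaira}

In this section there is no twisting. The Grassmannian of a Hilbert space $\cH$ is the complex Banach manifold of its closed subspaces. A holomorphic subbundle $E\subset X\times\cH$ is the same as a holomorphic map from $X$ to the Grassmannian. The derivative of the map in the direction $\xi$ is the second fundamental form $\mathrm{II}(\xi):E_x\to\cH/E_x$. The curvature of the induced metric, evaluated on $(\xi,\bar\xi)$ and $w\in E_x$, is $-|\mathrm{II}(\xi)w|^2$.

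\begin{theorem}\label{embedding}
Every compact complex manifold has a holomorphic embedding in the Grassmannian of a separable Hilbert space such that, for some $c>0$ and some Hermitian metric on $X$,
\begin{equation}
|\mathrm{II}(\xi)w|\ge c\,|\xi|\,|w|.
\label{negative}\end{equation}
In particular it carries a Hermitian holomorphic Hilbert bundle, the dual of the tautological bundle, with uniformly positive curvature in the sense of Griffiths.
\end{theorem}

\begin{proof}
Fix $x$, with ideal sheaf $\fm_x$, and apply Proposition~\ref{generate} to $\cF=\cO\oplus\fm_x$. Let $H$ be the space of holomorphic sections of $E^*$, which is a separable Hilbert space in the $L^2$ norm.

The summand $\cO$ shows that $H\to E_y^*$ is onto for all $y$. By transposition $E$ is a subbundle of $X\times H^*$ and so defines a map $\Phi_x$ to the Grassmannian.

The summand $\fm_x$ shows that the sections vanishing at $x$ map onto $E^*_y$ for $y\ne x$, and that their derivatives at $x$ fill $E_x^*\otimes T_x^*X$. The first fact says that $\Phi_x(y)\ne\Phi_x(x)$. The second, on transposing, gives \eqref{negative} at $x$. In particular $\Phi_x$ is an immersion there. By continuity and the compactness of $X$, there is a neighbourhood $O_x$ of $x$ on which \eqref{negative} holds and no point of which has the same image as another point of $X$.

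Cover $X$ by finitely many of these neighbourhoods and take the Hilbert tensor product of the corresponding subbundles. A tensor product of non-zero closed subspaces determines its factors, so the resulting map is injective. Its second fundamental form is a sum of terms, one from each factor, with mutually orthogonal ranges. At each point at least one term satisfies \eqref{negative}, and hence so does the sum.
\end{proof}

\appendix
\section{Normal form of a flat superconnection}\label{normalform}

\begin{proof}[Proof of Lemma~\ref{gauge}]
Give $\cC(\bar B;\Hom(W,W))$ a Banach algebra norm. Since $\db A=-A^2$, the norm of $A$ is $O(\eta)$. For $g$ of degree zero with $\|g-1\|\le1/2$ put
\[
b=g_0^{-1}A_0g_0,\qquad F=Ag-gb.
\]
Then $b^2=0$ and $F$ has no function part. For small $\eta$ the map $g\mapsto1-TF$ is a contraction of this set. Its fixed point $g$ is invertible and, by \eqref{henkin}, has bounded H\"older norm. The iteration starting from $g=1$ commutes with restriction to an invariant subspace, which gives naturality.

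It remains to show that $R=\db g+F$ and $\db b$ vanish. By \eqref{henkin},
\[
R=F-\db TF=T\db F=T\db R.
\]
Differentiating $F$ and substituting $\db g=R-F$ gives
\[
\db R=-AR-Rb-g\,\db b.
\]
Since $R_0=0$, the part of this identity of form degree one is $g_0\db b=-A_0R_1-R_1b$, where $R_1$ is the corresponding part of $R$. Thus both $\sup|\db b|$ and $\sup|\db R|$ are bounded by $C\eta\sup|R|$. For small $\eta$ the equation $R=T\db R$ forces $R=0$, and then $\db b=0$.
\end{proof}

\end{document}
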